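\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Tate}{\widehat{\mathrm{H}}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Br}{Br}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title[HOMFLY homology in lens spaces]{The HOMFLY homology of links in lens spaces\\ and Hilbert schemes of symmetric curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Khovanov--Rozansky HOMFLY homology to links in lens spaces. The complex of the preimage of a link in $S^3$ carries an action of the deck group, well defined in the equivariant derived category. The construction needs no symmetric diagram. When the group has prime order $p$, Tate cohomology turns this complex into a link homology with skein exact triangles inside the lens space. On links in a ball it recovers HOMFLY homology over $\FF_p$, with the homological degree read modulo $2$. We conjecture that for the link of a curve singularity it is the homology of the fixed loci in the nested Hilbert schemes, and we prove this for the branches $y^n=x^d$.
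\end{abstract}

\maketitle

\section{Overview}

Let $\Gamma$ be the group of $p$-th roots of unity, $p\ge2$, acting on $\CC^2$ by $\zeta(x,y)=(\zeta x,\zeta^ky)$ with $k$ prime to $p$. The quotient $M=S^3/\Gamma$ is a lens space, and every lens space arises in this way. If $X$ is a reduced curve germ preserved by $\Gamma$, its link covers a link in $M$.

Write $X^{[l\le l+m]}$ for the variety of pairs of ideals $\mathfrak mJ\subset I\subset J$ in the local ring of $X$, where $J$ has colength $l$ and $I$ has colength $l+m$. Maulik \cite{Ma} proved the conjecture of Oblomkov and Shende \cite{OS} that these varieties determine the HOMFLY polynomial $P$. If $X$ has $b$ branches and Milnor number $\mu$, then in our normalization
\begin{equation}\label{eq:os}
P(\text{link of }X)=(-1)^b(a/q)^{\mu-1}\sum_{l,m}q^{2l}(-a^2)^m\chi(X^{[l\le l+m]}).
\end{equation}
Oblomkov, Rasmussen and Shende \cite{ORS} proposed that the same varieties account for the HOMFLY homology of \cite{KR}. Their formula, which uses weight polynomials, is now known to hold for torus knots \cite{Ki} and to fail for some other branches \cite{Su}.

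The group $\Gamma$ acts on $X^{[l\le l+m]}$, and the fixed points are the nested subschemes of the orbifold curve $[X/\Gamma]$. If link homology is the homology of these varieties, two things should exist on the topological side. The first is an action of $\Gamma$ on the Khovanov--Rozansky complex. The second is a homology theory for links in $M$, corresponding to the fixed loci. We construct the first for every $p$ and the second for prime $p$, in both cases for arbitrary links.

For an oriented link $L$ in $S^3$, let $\overline C(L)$ be its integral Khovanov--Rozansky complex. It is a chain complex with two further gradings, recorded by $a$ and $q$. For $L\subset M$, let $\widetilde L\subset S^3$ be the preimage.

\begin{theorem}\label{thm:complex}
To each oriented link $L\subset M$ there is associated a bigraded complex $\bC(L)$ of $\ZZ[\Gamma]$-modules. Up to equivariant quasi-isomorphism it depends only on the isotopy class of $L$, and its underlying complex is quasi-isomorphic to $\overline C(\widetilde L)$. The graded Lefschetz number $P_M(L)$ of a generator of $\Gamma$ satisfies
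\[
a^{-p}P_M(L_+)-a^pP_M(L_-)=(q^p-q^{-p})P_M(L_0)
\]
for every skein triple in $M$.
\end{theorem}

A crossing change in $M$ changes $p$ crossings of $\widetilde L$, so the complexes $\bC(L)$ do not themselves fit into skein triangles. For prime $p$, Tate cohomology removes the unwanted terms. Put
\[
\sH(L)=\Tate^0(\Gamma;\bC(L))\oplus\Tate^1(\Gamma;\bC(L)).
\]
This is an $\FF_p$-vector space graded by $a$, $q$ and a parity. It has finite dimension in each degree.

\begin{theorem}\label{thm:main}
Let $p$ be prime. Then $\sH(L)$ is an invariant of oriented links in $M$, with Euler characteristic $P_M(L)$. It has the following properties.
\begin{enumerate}
\item For each skein triple in $M$ there are a graded vector space $\sH_\times$ and exact triangles
\[
(q/a)^p\,\sH(L_+)\to\sH_\times\to\sH(L_0)\xrightarrow{+1},\qquad
q^{2p}\,\sH(L_0)\to\sH_\times\to(aq)^p\,\sH(L_-)\xrightarrow{+1}.
\]
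\item If $L'$ lies in a ball disjoint from $L$, then
\[
\sH(L\sqcup L')\cong\sH(L)\otimes\mathrm H_*(\overline C(L');\FF_p)^{(p)},
\]
where $(p)$ multiplies the $a$- and $q$-degrees by $p$ and reduces the homological degree modulo $2$. Also $\sH(\emptyset)=\FF_p$.
\item In each $(a,q)$-degree, $\dim\sH(L)\le\dim\mathrm H_*(\overline C(\widetilde L);\FF_p)$.
\end{enumerate}
\end{theorem}

The proposal of \cite{ORS} now has a counterpart in $M$.

\begin{conjecture}\label{conj}
Let $p$ be prime, let $X$ be $\Gamma$-invariant, and let $L\subset M$ be the image of its link. Then
\[
\sH(L)\cong(a/q)^{\mu-1}\bigoplus_{l,m}q^{2l}a^{2m}\,\mathrm H_*\big((X^{[l\le l+m]})^\Gamma;\FF_p\big),
\]
where the parity is shifted by $m$ plus the number of components of $L$.
\end{conjecture}

\begin{theorem}\label{thm:hilb}
Conjecture \ref{conj} holds for every $\Gamma$-invariant curve $y^n=x^d$ with $n,d$ coprime. For arbitrary $X$, the Euler characteristics of the two sides agree modulo $p$.
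\end{theorem}

We do not prove Conjecture \ref{conj} in general, nor any corrected form of the conjecture of \cite{ORS}. The exact triangles require $p$ to be prime. Since Tate cohomology is periodic, the homological grading of $\bC(L)$ survives in $\sH(L)$ only as the parity and as a filtration.

A HOMFLY polynomial for links in lens spaces was constructed by Cornwell \cite{Co}, and Chbili \cite{Ch} studied the polynomials of the links $\widetilde L$. Khovanov homology has been extended to $\mathbb{RP}^3$ \cite{APS,MW}. The skein lasagna modules of \cite{MWW} give invariants of a link in a $3$-manifold together with a $4$-dimensional filling. We know of no earlier categorification of the HOMFLY skein relation in lens spaces.

For a link invariant under rotation about an axis, a symmetric diagram gives a group action on the chain complex. Its Tate cohomology has been studied for Khovanov homology in \cite{SZ,BPS}, and for powers of a bimodule in \cite{LT}. Our links $\widetilde L$ are instead closures of braids $\beta^p\Delta^{2k}$, and the full twists $\Delta^{2k}$ destroy the symmetry of the diagram. We therefore treat the $p$ copies of $\beta$ as independent variables. The resulting functor has no higher automorphisms, and the relevant ordinary ones can be computed on unlinks. This rigidity, in the spirit of Rouquier's canonicity theorem \cite{Ro}, produces the action and forces the Markov moves to respect it. The triangles then follow from the familiar exactness of the Tate construction on $p$-th powers; compare \cite[III.1]{NS}.

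\subsection*{Grading conventions}
Polynomial variables have internal degree $2$. Multiplication by a monomial in $a,q$ denotes a shift of grading. For a braid with $n$ strands and writhe $e$, a class of Hochschild degree $s$ and internal degree $j$ is given the bidegree
\begin{equation}\label{eq:norm}
(aq)^{e+n}\,a^{-2s}q^{j-2s}.
\end{equation}
Its homological degree is $s$ plus its position in the Rouquier complex. We call that position the \emph{Rouquier degree}. With these conventions $a^{-1}P(L_+)-aP(L_-)=(q-q^{-1})P(L_0)$, and the unknot has polynomial $(a^{-1}-a)/(q-q^{-1})$.

\section{Soergel bimodules and traces}

This section collects the standard equivalences of \cite{Ro,Kh,Kr}. We need them over $\ZZ$ and as natural transformations, and we need to know their effect on unlinks.

\subsection{Rouquier complexes}
Let $R=R_n=\ZZ[x_1,\dots,x_n]$ and $B_i=R\otimes_{R^{s_i}}R$. Juxtaposition denotes $\otimes_R$. Let $\cB_n$ be the graded category whose objects are the products of the $B_i$, with all bimodule maps. A \emph{complex over $\cB_n$} is a bounded complex of finite sums of shifts of these objects. Put
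\[
F_i=q^{-2}[B_i\to R],\qquad F_i^{-1}=[q^2R\to B_i],
\]
with $B_i$ in degree zero. The maps are multiplication and $1\mapsto x_i\otimes1-1\otimes x_{i+1}$.

These complexes are mutually inverse and satisfy the braid relations up to homotopy \cite{Ro,Kr}. So a braid $\alpha$ has a complex $F(\alpha)$. Its homology as a complex of bimodules is the permutation bimodule $R_w$ in degree zero, where $w$ is the permutation of $\alpha$.

Let $\eta_i:q^{-2}R[-1]\to F_i$ be the inclusion. The cokernel of $\operatorname{Hom}(R,B_i)\to\operatorname{Hom}(R,R)$ is $R/(x_i-x_{i+1})$. Hence $\eta_i$ generates the group of homotopy classes of such maps of degree zero, and this group is infinite cyclic.

\begin{lemma}\label{lem:slide}
Let $\iota,\iota':\cB_r\to\cB_N$ place a bimodule on a block of $r$ consecutive strands. Suppose that the braid $\alpha$ carries the first block to the second in order, and conjugates the generators $\sigma_i$ of the first to those of the second. Then there are homotopy equivalences $F(\alpha)\iota(Y)\simeq\iota'(Y)F(\alpha)$, coherently natural in $Y$, which induce the obvious isomorphism $R_w\iota(Y)\cong\iota'(Y)R_w$ on homology.
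\end{lemma}

\begin{proof}
Conjugation by $F(\alpha)$ is an autoequivalence of the homotopy category. It takes $F_i$ to the corresponding $F_{i'}$, so it takes $\eta_i$ to $\pm\eta_{i'}$. Passing to cones, it takes $B_i$ to $B_{i'}$.

Thus for $Y\in\cB_r$ the complex $F(\alpha)\iota(Y)F(\alpha)^{-1}$ is homotopy equivalent to a single object of $\cB_N$ in degree zero. The morphism complex between two such complexes has homology only in degree zero, where it is the group of maps between their $\mathrm H_0$'s. A dg functor with such values is therefore determined up to equivalence by its composite with $\mathrm H_0$. Here that composite is $Y\mapsto R_w\iota(Y)R_{w^{-1}}\cong\iota'(Y)$.
\end{proof}

In particular the full twist commutes with $\cB_n$, as is well known; see \cite{GHMN}.

\subsection{Elementary equivalences}
The Hochschild homology $\HH_s(Y)$ of a bimodule is computed by the Koszul complex $\Lambda(\theta_1,\dots,\theta_n)\otimes Y$, where $\theta_i$ has internal degree $2$ and $d\theta_i=x_i\otimes1-1\otimes x_i$. If $Y$ is a complex over $\cB_n$, this is a double complex. We take homology in the Koszul direction and call the resulting complex
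\[
C(Y)=\bigoplus_s\HH_s(Y)[s].
\]
The usual sign rules are understood throughout. By \cite{Kh}, $\overline C$ of the closure of $\alpha$ is $C(F(\alpha))$, regraded by \eqref{eq:norm}. The double complex gives a spectral sequence
\begin{equation}\label{eq:ss}
\mathrm H_*C(F(\alpha))\Longrightarrow\HH_*(R_w).
\end{equation}

There is a natural \emph{rotation} isomorphism $C(YY')\cong C(Y'Y)$. Indeed, both sides are computed from the Koszul complex of $Y\otimes_\ZZ Y'$ with one set of generators $\theta_i$ for each of the two junctions. Rotation is compatible with \eqref{eq:ss}. Rotating a product is the same as rotating its factors in turn, and rotating the entire word is the identity.

\begin{lemma}\label{lem:markov}
For $Y\in\cB_n$, the $R$-module $\HH_s(Y)$ is torsion free. For complexes $Y,Y'$ over $\cB_n$, there are natural quasi-isomorphisms between $C(YF_n^{\pm1}Y')$, formed on $n+1$ strands, and $C(YY')$, formed on $n$ strands. They preserve the homological and internal degrees. They commute with multiplication by $x_i$ and with contraction of $\theta_i$ for $i\le n$. The Hochschild degree on $n+1$ strands is greater by one for $F_n$ and is the same for $F_n^{-1}$.
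\end{lemma}

\begin{proof}
Assume torsion freeness for $n$ strands, and write $x=x_{n+1}$. Let $E$ be $R_{n+1}$ or $B_n$. Let $E_0$ and $E_1$ be the cokernel and kernel of $x\otimes1-1\otimes x:q^2E\to E$. Each is a shift of $R_n[x]$. For $Y,Y'\in\cB_n$ there is a long exact sequence
\[
\HH_{s-1}(YE_1Y')\to\HH_s(YEY')\to\HH_s(YE_0Y')\xrightarrow{\partial}\HH_{s-2}(YE_1Y'),
\]
in which the second term is formed over $R_{n+1}$ and the others over $R_n$.

Invert the nonzero symmetric polynomials in $n+1$ variables. Then $YEY'$ becomes a sum of permutation bimodules, and $x\otimes1-1\otimes x$ is zero or invertible on each summand. So $\partial$ vanishes after this localization. Its target is torsion free, so $\partial=0$, and $\HH_s(YEY')$ is torsion free.

The decompositions $B_iB_i\cong B_i\oplus q^2B_i$ and $B_iB_{i+1}B_i\oplus q^2B_{i+1}\cong B_{i+1}B_iB_{i+1}\oplus q^2B_i$ hold over $\ZZ$ \cite{EK}. By the usual induction, they make every object of $\cB_{n+1}$ a summand of a sum of shifted words containing $B_n$ at most once. This proves torsion freeness for $n+1$ strands.

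The map $B_n\to R_{n+1}$ is an isomorphism on $E_0$ and is multiplication by $\pm(x-x_n)$ on $E_1$. For $q^2R_{n+1}\to B_n$ the roles of $E_0$ and $E_1$ are exchanged. So in each of the resulting short exact sequences of complexes, one end is contractible and the other is equivalent to $C(YY')$. The assertions about degrees and operators are read off from this description.
\end{proof}

We call the following natural maps, and their inverses, \emph{elementary equivalences}:
\begin{itemize}
\item maps induced by braid relations or by Lemma \ref{lem:slide};
\item rotations;
\item the Markov equivalences of Lemma \ref{lem:markov};
\item the K\"unneth isomorphisms $C(Y\otimes_\ZZ Y')\cong C(Y)\otimes C(Y')$, and permutations of the factors in such a tensor product.
\end{itemize}

\subsection{Unlinks}
The Koszul complex gives
\[
\HH_*(R_w)=\bigotimes_\kappa\ZZ[x_\kappa]\otimes\Lambda(\theta_\kappa).
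\]
Here $\kappa$ runs over the cycles of $w$, that is, over the components of the closed braid, and $\theta_\kappa=\sum_{i\in\kappa}\theta_i$. Suppose the closure of $\alpha$ is an unlink. Then $\mathrm H_*C(F(\alpha))$ lies in a single Rouquier degree, since this holds for trivial braids. So \eqref{eq:ss} identifies it with the displayed group. The identification is canonical up to sign.

\begin{lemma}\label{lem:unlink}
Under these identifications, an elementary equivalence between presentations of an unlink induces, up to an overall sign, the map given by the corresponding bijection of components.
\end{lemma}

\begin{proof}
A homotopy equivalence of Rouquier complexes induces an automorphism of $R_w$ of degree zero, which is $\pm1$. In the Koszul complex with two junctions, $\theta_\kappa$ is the sum of all the generators lying on $\kappa$, so rotation preserves it. Rotation also preserves $1$ and $x_\kappa$. The K\"unneth case is clear.

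For a Markov equivalence, every component meets the first $n$ strands. So the map commutes with all the $x_\kappa$ and with contraction of all the $\theta_\kappa$. These operators generate the homology from $\prod_\kappa\theta_\kappa$. That class spans its graded piece, so it is preserved up to sign.
\end{proof}

\section{The cyclic action}

\subsection{Rigidity}
Fix $r,n\ge0$ and let $\cA=\cB_r\otimes\cB_n$. By a \emph{functor of $p$ variables} we mean an object of the derived category of dg modules over $\cA^{\otimes p}$, graded by internal and Hochschild degree. Such a functor can be evaluated on complexes by totalizing. Put $Z=F(\Delta_n^{2k})$, where $\Delta_n^2$ is the full twist, and define
\[
\Xi_{r,n}(W_1,Y_1;\dots;W_p,Y_p)=C(W_1)\otimes\dots\otimes C(W_p)\otimes C(Y_1\cdots Y_pZ).
\]
The case $r=0$ defines the invariant. General $r$ is needed for Theorem \ref{thm:main}(2).

A \emph{test tuple} is one with all $W_j=R_r$ and with $Y_j=F(\alpha_j)$, where $\alpha_1\cdots\alpha_p\Delta_n^{2k}=1$. The value of $\Xi_{r,n}$ on a test tuple is the complex of an unlink.

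\begin{proposition}\label{prop:rigid}
The functor $\Xi=\Xi_{r,n}$ has no self-extensions of negative degree. An automorphism of $\Xi$ which acts by a sign on the homology of each test tuple is $\pm1$.
\end{proposition}

\begin{proof}
The substitution $Y_p\mapsto Y_pZ^{-1}$ is an autoequivalence of the derived category. So we may assume $Z=R$, the test tuples being those with $\alpha_1\cdots\alpha_p=1$. In each Hochschild degree, $\Xi$ is then an ordinary module over $\cA^{\otimes p}$, placed in a single homological degree. Hence its negative self-extensions vanish, and its endomorphisms are ordinary natural transformations.

We claim that an endomorphism $\phi$ which vanishes on the homology of all test tuples is zero. Invert the nonzero symmetric polynomials in every argument. By Lemma \ref{lem:markov}, $\Xi$ embeds in its localization, so it suffices to prove the claim there.

Let $Q$ be the fraction field of $R$. Localization turns $\cB_n$ into a full subcategory of the semisimple category of sums of the bimodules $Q_w$, and similarly for $\cB_r$. Both $\Xi$ and $\phi$ extend to direct summands. So $\phi$ is determined by its values on tuples of the $Q_w$. The functor vanishes on such a tuple unless the permutations in the arguments $W_j$ are trivial and those in the arguments $Y_j$ have product $1$. In that case we can lift the latter to braids with product $1$. Since $F(\alpha)$ localizes to a complex homotopy equivalent to $Q_w$, the tuple is the localization of a test tuple. This proves the claim.

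It remains to show that the signs at different test tuples agree. Any two test tuples are joined by moves
\[
(\dots,\alpha,\alpha',\dots)\longleftrightarrow(\dots,\alpha\sigma_i,\sigma_i^{-1}\alpha',\dots).
\]
Both sides map, by $\eta_i$ and up to shift, to the tuple $(\dots,\alpha\sigma_i,\alpha',\dots)$. After rotation and braid relations, each induced map becomes $\pm C(\eta_i)$, tensored with the identity of the factors $C(W_j)$. In top Hochschild degree, $C(\eta_i)$ induces the surjection $R\to R/(x_i-x_{i+1})$. So the automorphism acts by both signs on one nonzero torsion free abelian group, and the signs are equal.
\end{proof}

\subsection{Equivariance}
Let $\tau$ shift the $p$ arguments cyclically. Define an isomorphism $\rho:\Xi\to\Xi\circ\tau$ by permuting the factors $C(W_j)$ and applying
\[
C(Y_1Y_2\cdots Y_pZ)\cong C(Y_2\cdots Y_pZY_1)\simeq C(Y_2\cdots Y_pY_1Z).
\]
The first map is rotation and the second comes from Lemma \ref{lem:slide}. Suppose all $p$ arguments are the same pair of Rouquier complexes. By the normalization in Lemma \ref{lem:slide}, $\rho$ then acts on the limit of \eqref{eq:ss} by rotating $p$ identical permutation bimodules. In particular it fixes the class $1\in\HH_0$.

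An \emph{equivariant structure} on a functor of $p$ variables is a homotopy coherent invariance under the cyclic group generated by $\tau$, which we identify with $\Gamma$. Equivalently, it is a lift to a dg module over the crossed product $\cA^{\otimes p}\rtimes\Gamma$. The value of an equivariant functor on $p$ equal arguments is a complex of $\ZZ[\Gamma]$-modules.

\begin{proposition}\label{prop:equiv}
\leavevmode
\begin{enumerate}
\item There is a unique equivariant structure on $\Xi_{r,n}$ inducing $\rho$.
\item Let $f(W,Y)$ be a product of fixed Rouquier complexes on $N$ strands and of $W$ and $Y$, each placed once on a fixed block of strands. Let $\Phi$ be the equivariant functor obtained from $\Xi_{0,N}$ by applying $f$ in each argument. Suppose $\nu:\Phi\to\Xi_{r,n}$ is a composite of elementary equivalences, possibly shifting the Hochschild degree. Then $\nu$ lifts to an equivariant isomorphism.
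\end{enumerate}
\end{proposition}

\begin{proof}
The higher homotopy groups of the space of automorphisms of $\Xi=\Xi_{r,n}$ are its negative self-extensions. By Proposition \ref{prop:rigid} this space is discrete, so no higher coherence conditions arise. Statement (1) therefore amounts to $\rho^p=1$. Statement (2) amounts to $\rho^{-1}\nu\rho'\nu^{-1}=1$, where $\rho'$ is the rotation of $\Phi$.

Let $\phi$ be either of these two automorphisms of $\Xi$. On a test tuple, $\phi$ is a composite of elementary equivalences between presentations of an unlink. By Lemma \ref{lem:unlink} it acts as a permutation of components, up to sign. Being natural, it commutes with multiplication by the variables in each argument. Every component passes through some argument, so the permutation is trivial. Proposition \ref{prop:rigid} now gives $\phi=\pm1$.

To find the sign, evaluate on the tuple with all $W_j=R_r$ and $Y_j=R_n$. Invert the nonzero polynomials acting on the arguments $Y_j$. Then $Z$ becomes homotopy equivalent to $Q$. So the localized homology of $\Xi$ lies in a single Rouquier degree, and by $\nu$ the same holds for $\Phi$.

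By \eqref{eq:ss}, the localized homology in homological degree zero is in each case the localization of $\HH_0=\ZZ[x_\kappa]$. For $\Xi$ this is the polynomial ring $D$ over $Q$ in the $pr$ variables of the $W_j$. The map $\nu$ is $D$-linear, so the group for $\Phi$ is also free of rank one over $D$. Each variable of $D$ acts on it as some $x_\kappa$, so the class $1$ is a generator.

Both $\rho$ and $\rho'$ fix the class $1$, and $\rho$ is $Q$-linear. Hence $\rho^p(1)=1$, which proves (1). Moreover $\nu(1)$ is a unit of $D$, so it lies in $Q$. Therefore $\rho\nu(1)=\nu(1)=\nu\rho'(1)$, which proves (2).
\end{proof}

For $\beta\in\Br_n$ we define
\[
\bC(\beta)=\Xi_{0,n}(F(\beta),\dots,F(\beta)),
\]
regraded by \eqref{eq:norm} using the writhe of $\beta^p\Delta_n^{2k}$. A homotopy equivalence applied in all $p$ arguments gives an equivariant quasi-isomorphism. So $\bC(\beta)$ does not depend on the word chosen for $\beta$.

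\section{Braids in lens spaces}

\subsection{Markov moves}
Let $K\subset M$ be the image of the circle $x=0$. On its complement in $S^3$ put $\xi=x/|x|$. The invariant functions $\xi^p$ and $\xi^{-k}y/|x|$ identify $M\setminus K$ with $S^1\times\CC$. We call the fibres over $S^1$ \emph{pages}. A braid $\beta\in\Br_n$ thus has a closure in $M$, whose preimage in $S^3$ is the closure of $\beta^p\Delta_n^{2k}$.

A meridian of $K$ meets each page in $p$ points on a large circle. These points turn through $-2\pi k/p$ as the page goes once around. Place $n$ \emph{inner} points near the origin and $p$ \emph{outer} points evenly on this circle. Let $\delta\in\Br_{n+p}$ turn the outer points through $2\pi/p$ and fix the inner ones. Then $\delta$ commutes with $\Br_n$, and
\begin{equation}\label{eq:delta}
\delta^p=\Delta_N^2\Delta_n^{-2},
\end{equation}
where $N$ is the total number of strands. Let $\gamma$ be the half twist along an arc inside the circle from an inner point to an outer point. A \emph{stabilization} is the move
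\[
\beta\longmapsto\beta\gamma^{\pm1}\delta^{-k}.
\]
It joins the closed braid to a meridian of $K$ by a half-twisted band whose core lies in a page. The meridian bounds a disc, so the link type is unchanged.

\begin{proposition}\label{prop:moves}
Every oriented link in $M$ is isotopic to a closed braid. Two braids with isotopic closures are related by conjugations, stabilizations and their inverses.
\end{proposition}

\begin{proof}
Write $M$ as the union of a tubular neighbourhood $U$ of $K$ and a solid torus $V$ whose meridian discs lie in pages. A grid diagram presents a link as an alternating union of \emph{horizontal} arcs, in distinct meridian discs of $V$, and \emph{vertical} arcs, in distinct meridian discs of $U$. Every link has a grid diagram \cite{BGH}. Two diagrams of the same link are related by commutations of adjacent non-interleaved arcs, by grid stabilizations, and by their inverses \cite[\S5]{BG}.

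Push each vertical arc to the side of $K$ on which it crosses the pages positively, and tilt the horizontal arcs slightly. This gives a closed braid. As in the case of $S^3$ \cite{NT}, we follow it through the moves.

Commuting two horizontal arcs is an isotopy of closed braids.

A grid stabilization inserts a short horizontal arc and a short vertical arc at a corner. If the short vertical arc runs positively, the braid changes by an isotopy. Otherwise that arc is replaced by a nearly complete meridian of $K$, and the braid is stabilized. This takes place near one meridian disc of $U$, where the picture is the same as in $S^3$.

Two commuting vertical arcs occupy two intervals of the meridian circle. If the intervals are disjoint or nested, the move is an isotopy of closed braids, with the longer arc placed nearer to $K$. Otherwise the complement $e$ of the first interval lies inside the second. Replace the first arc by the negatively running arc $e$ on $\partial U$. Our two braids are obtained from this link by pushing $e$ across $K$ along one of two discs $D$ and $D'$. These discs are swept out by arcs in pages. They pass on opposite sides of the second vertical arc and meet only along $e$.

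Fold $e$ into a thin zigzag $e_1\bar e\,e_2$, with $e_1$ facing $D$, with $e_2$ facing $D'$, and with $\bar e$ running positively. Push $e_1$ across $K$ along $D$, and push $e_2$ across $K$ along $D'$. The result is a closed braid. In it, $\bar e$ and the image of $e_2$ form a loop around $K$, which bounds $D'$ together with a meridian disc. Removing this loop is a destabilization, and it leaves the first braid. In the same way, removing the loop formed by $\bar e$ and the image of $e_1$ leaves the second. So the two braids have a common stabilization.
\end{proof}

Negatively running arcs can be pushed across $K$, as in Alexander's theorem, without disturbing a small ball in which the link is already braided. Hence every skein triple in $M$ consists of the closures of $\beta\sigma_i$, $\beta\sigma_i^{-1}$ and $\beta$, for some $\beta$ and $i$.

\subsection{Invariance}
In this subsection we write braids in place of their Rouquier complexes.

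\begin{proposition}\label{prop:inv}
Up to equivariant quasi-isomorphism, $\bC(\beta)$ depends only on the closure $L\subset M$ of $\beta$. If $L'$ lies in a ball disjoint from $L$, then
\[
\bC(L\sqcup L')\simeq\overline C(L')^{\otimes p}\otimes\bC(L),
\]
where $\Gamma$ acts diagonally and permutes the first $p$ factors cyclically.
\end{proposition}

\begin{proof}
In each case we exhibit a composite of elementary equivalences. Proposition \ref{prop:equiv}(2) then makes it equivariant.

\emph{Conjugation.} Take $f(Y)=\alpha Y\alpha^{-1}$. Braid relations and one rotation give
\[
C(f(Y_1)\cdots f(Y_p)Z)\simeq C(\alpha Y_1\cdots Y_pZ\alpha^{-1})\simeq C(Y_1\cdots Y_pZ).
\]

\emph{Stabilization.} Take $N=n+p$ and $f(Y)=Y\gamma^{\pm1}\delta^{-k}$. By Lemma \ref{lem:slide} we may move the powers of $\delta$ to the right. Using \eqref{eq:delta}, we obtain
\[
f(Y_1)\cdots f(Y_p)\Delta_N^{2k}\simeq Y_1\gamma_1^{\pm1}Y_2\gamma_2^{\pm1}\cdots Y_p\gamma_p^{\pm1}\Delta_n^{2k},
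\qquad\gamma_j=\delta^{-k(j-1)}\gamma\delta^{k(j-1)}.
\]
Each $\gamma_j$ is the half twist along an arc inside the circle. Since $k$ is prime to $p$, these arcs end at distinct outer points. Give the number $n+j$ to the end of the $j$-th arc.

Choose nested discs, the $j$-th of which consists of almost all of the interior of the circle together with neighbourhoods of the first $j$ outer points. Identify the braid group of the $j$-th disc with $\Br_{n+j}$; a different identification only changes the stabilized braid by a conjugation. Then $\gamma_j=\alpha_j\sigma_{n+j-1}\alpha_j^{-1}$ for some $\alpha_j\in\Br_{n+j-1}$. So we may apply Lemma \ref{lem:markov} for $j=p,\dots,1$ in turn, cancelling $\alpha_j\alpha_j^{-1}$ each time. This leaves $C(Y_1\cdots Y_pZ)$. The normalization \eqref{eq:norm} absorbs the shift of Hochschild degree, exactly as it does in $S^3$. By Proposition \ref{prop:moves}, the first assertion follows.

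\emph{Split union.} Let $L'$ be the closure of an $r$-strand braid. Replace each outer point by a radial block of $r$ points, so that $N=n+pr$, and let $\delta$ turn the blocks rigidly. Equation \eqref{eq:delta} still holds. Let $f(W,Y)=WY\delta^{-k}$, with $W$ on the first outer block. Evaluated on braids for $L'$ and $L$, this is a braid for $L\sqcup L'$. Moving the powers of $\delta$ to the right puts $W_1,\dots,W_p$ on distinct blocks, and gives
\[
\prod_jf(W_j,Y_j)\cdot\Delta_N^{2k}\simeq W_1\otimes_\ZZ\dots\otimes_\ZZ W_p\otimes_\ZZ(Y_1\cdots Y_pZ)
\]
up to the order of the blocks. The K\"unneth isomorphism identifies $C$ of this complex with $\Xi_{r,n}$.
\end{proof}

\section{Tate cohomology and skein triangles}

\begin{lemma}\label{lem:exact}
Let $\Phi$ be an equivariant functor of $p$ variables whose values have finitely generated homology in each bidegree. The graded Lefschetz number of $\tau$ on $\Phi(Y,\dots,Y)$ is additive on exact triangles in $Y$. If $p$ is prime, then $Y\mapsto\Tate^*(\Gamma;\Phi(Y,\dots,Y))$ takes exact triangles to long exact sequences.
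\end{lemma}

\begin{proof}
Represent a triangle by a termwise split sequence $0\to Y'\to Y\to Y''\to0$. Filter $\Phi(Y,\dots,Y)$ by the number of arguments lying in $Y'$. The two extreme pieces are $\Phi(Y',\dots,Y')$ and $\Phi(Y'',\dots,Y'')$. The other pieces are direct sums indexed by proper nonempty subsets of $\ZZ/p$, and $\tau$ translates the index. No such subset is fixed by $\tau$, so these pieces have Lefschetz number zero. For prime $p$ the subsets are permuted freely. The pieces are then induced from the trivial group, and their Tate cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Invariance is Proposition \ref{prop:inv}, and the underlying complex is $\overline C(\widetilde L)$ by construction. The definition of $F_i^{\pm1}$ gives exact triangles
\begin{equation}\label{eq:tri}
q^2F(\beta\sigma_i)\to F(\beta)B_i\to F(\beta)\xrightarrow{+1},\qquad
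q^2F(\beta)\to F(\beta)B_i\to F(\beta\sigma_i^{-1})\xrightarrow{+1}.
\end{equation}
Evaluate $\Xi_{0,n}$ on $p$ copies of each term, using the normalization of $L_0$ throughout. A shift by $q^2$ becomes a shift by $q^{2p}$. The normalization of $L_\pm$ differs from that of $L_0$ by $(aq)^{\pm p}$. So Lemma \ref{lem:exact} gives two expressions for the Lefschetz number of the middle term:
\[
(q/a)^pP_M(L_+)+P_M(L_0)=q^{2p}P_M(L_0)+(aq)^pP_M(L_-).
\]
This is the skein relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Invariance follows from Theorem \ref{thm:complex}. The Tate cohomology of $\Gamma$ has period $2$ and is killed by $p$. For a finitely generated $\ZZ[\Gamma]$-module $E$, the classical formula for the Herbrand quotient says that $\dim\Tate^0(E)-\dim\Tate^1(E)$ is the trace of a generator on $E\otimes\mathbb Q$. Applying this to the homology groups of $\bC(L)$ shows that $\sH(L)$ has Euler characteristic $P_M(L)$.

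(1) Apply the second part of Lemma \ref{lem:exact} to \eqref{eq:tri}, with the shifts just computed. The space $\sH_\times$ is the value on $F(\beta)B_i$.

(2) By Proposition \ref{prop:inv}, we must evaluate
\[
T(E)=\Tate^*(\Gamma;E^{\otimes p}\otimes\bC(L))
\]
on $E=\overline C(L')$. Only finitely many bidegrees of $E$ contribute to a given bidegree of $T(E)$. In each of them $E$ is a bounded complex of finitely generated free abelian groups. So it is a sum of shifts of $\ZZ$ and of complexes $\ZZ\xrightarrow{c}\ZZ$.

The proof of Lemma \ref{lem:exact} shows that $T$ is exact. It sends $\ZZ$ to $\sH(L)$ and multiplies shifts of the bigrading by $p$. It sends multiplication by $c$ to multiplication by $c^p\equiv c$ modulo $p$. Thus $\ZZ\xrightarrow{c}\ZZ$ contributes two copies of $\sH(L)$, of opposite parities, if $p\mid c$, and contributes nothing otherwise. This is the stated formula. Finally, $\bC(\emptyset)=\ZZ$.

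(3) Let $E$ be the derived reduction modulo $p$ of one bidegree of $\bC(L)$. Since $p$ kills Tate cohomology, the dimension of $\sH(L)$ in that bidegree is $\dim\Tate^0(\Gamma;E)$. The only simple $\FF_p[\Gamma]$-module is the trivial one. So $E$ is an iterated extension of $\dim\mathrm H_*(E)$ shifts of $\FF_p$, and each of these has one-dimensional $\Tate^0$.
\end{proof}

The truncations of $\bC(L)$ in homological degree give a spectral sequence
\begin{equation}\label{eq:tatess}
\Tate^*(\Gamma;\mathrm H_*\overline C(\widetilde L))\Longrightarrow\sH(L)
\end{equation}
and a filtration of $\sH(L)$. Both are invariants of $L$, by Theorem \ref{thm:complex}.

\section{Hilbert schemes and examples}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
We begin with the congruence. The trace of an integer matrix whose $p$-th power is the identity is congruent to its size modulo $p$. Hence $P_M(L)\equiv P(\widetilde L)$. Similarly $\chi(H^\Gamma)\equiv\chi(H)$ for a projective variety $H$ with an action of $\Gamma$. For odd $p$, the numbers of components of $L$ and $\widetilde L$ have the same parity, and for $p=2$ signs are irrelevant. The congruence now follows from \eqref{eq:os}.

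Now let $X$ be $y^n=x^d$, with $n,d$ coprime. Invariance means that $d=pj+kn$ for some integer $j$. It follows that $p$ divides neither $n$ nor $d$. Put $c=\sigma_1\cdots\sigma_{n-1}$, so that $c^n=\Delta_n^2$. Then $L$ is the closure of $c^j$, and $\widetilde L$ is the closure of $c^d$.

\emph{The link.} Let $g$ be the automorphism of $\mathrm H_*C(F(c^d))$ which rotates one factor $F(c)$. Then $g^d=1$, because rotating the entire word is the identity. Rouquier complexes are invertible, so a homotopy equivalence between two of them is unique up to homotopy and sign. Hence $\rho=\pm g^j$ on homology. Since $\rho^p=1$ and $d$ is prime to $p$, we get $\rho=\pm1$. The sign is $+$, because $\rho$ fixes the class $1$ in the limit of \eqref{eq:ss}.

By \cite{HM}, the integral HOMFLY homology of a positive torus link is free and lies in Rouquier degrees of a single parity. So in each $(a,q)$-degree, the initial page of \eqref{eq:tatess} is concentrated in one parity, and the sequence degenerates. Thus
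\[
\sH(L)\cong\mathrm H_*\overline C(\widetilde L)\otimes\FF_p.
\]
By \eqref{eq:os}, the part of degree $(a/q)^{\mu-1}q^{2l}a^{2m}$ has Euler characteristic $(-1)^{m+1}\chi(H)$, where $H=X^{[l\le l+m]}$. Again it is concentrated in one parity.

\emph{The Hilbert scheme.} By \cite[Theorem 5]{ORS}, $H$ is paved by affine spaces. So its integral homology is free and even. Since $d\equiv kn$ modulo $p$ and $p\nmid n$, the group $\Gamma$ lies in the connected group of scalings $(x,y)\mapsto(\lambda^nx,\lambda^dy)$. It therefore acts trivially on this homology. Hence the Tate cohomology of the integral chain complex of $H$ is even, of dimension $\chi(H)$ in each period.

The group acts freely on $H\setminus H^\Gamma$. So the chain complexes of $H$ and $H^\Gamma$ have the same Tate cohomology. For $H^\Gamma$ this is $\mathrm H_*(H^\Gamma;\FF_p)$, graded by parity. Thus $\mathrm H_*(H^\Gamma;\FF_p)$ is even of dimension $\chi(H)$. After the parity shift by $m+1$, this agrees with the computation for the link.
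\end{proof}

\begin{example}
The closure of the one-strand braid is a core of $M$, and its preimage is the unknot. Its invariant is $\FF_p[x]\otimes\Lambda(\theta)$, with Euler characteristic $(a^{-1}-a)/(q-q^{-1})$. By Theorem \ref{thm:main}(2), the unknot in a ball has the same invariant with all $a$- and $q$-degrees multiplied by $p$.
\end{example}

\begin{example}
Let $p=2$ and $k=1$, and let $X$ be the tacnode $y^2=x^4$. The involution exchanges the two branches, and $L\subset\mathbb{RP}^3$ is the closure of $\sigma_1\in\Br_2$. The closure of $\sigma_1^{-1}$ is an unknot in a ball. The trivial braid lifts to the Hopf link, and $\rho$ acts trivially on its homology. The skein relation of Theorem \ref{thm:complex} shows that the part of $P_M(L)$ of lowest $a$-degree is
\[
-\frac{a^2}{q^2}\left(\frac{q^4}{1-q^4}+\frac{1+q^6}{1-q^2}\right)
=-\frac{a^2}{q^2}\,(1+q^2+2q^4+2q^6+3q^8+2q^{10}+\cdots).
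\]
Listing the invariant ideals gives $\chi((X^{[l]})^\Gamma)=1,1,2,2,3,2$ for $l=0,\dots,5$, as Conjecture \ref{conj} predicts. For $l=5$ the invariant ideals are $(y^2)+\mathfrak m^3$ and $(xy,y^2,x^4)$, whereas $\chi(X^{[5]})=4$. So this coefficient distinguishes the fixed locus from the whole Hilbert scheme.
\end{example}

\end{document}
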